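\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}

\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Ex}{{\mathbb E}}
\newcommand{\Prob}{{\mathbb P}}
\newcommand{\e}{\varepsilon}
\newcommand{\cn}{\colon}
\numberwithin{equation}{section}

\keywords{Approximately convex functions, Hyers-Ulam Theorem, convex
majorants, log-concave measures, best constants}
\subjclass{Primary: 26B25, 41A44; Secondary: 39B82, 52A23, 52A40}

\begin{document}

\title[Convex Majorants of Approximately Convex Functions]
{Convex Majorants of Approximately Convex Functions and the
Hyers-Ulam Theorem in Measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

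\begin{abstract}
Let $f$ be $\e$-convex with respect to $\Delta_{B-1}$ on a convex set
$U\subseteq\R^n$. Dilworth, Howard and Roberts found the best constant,
$\kappa(n,B)=\log_Bn+O(1)$, for the uniform approximation of $f$ by
convex functions. We show that an error of this size can be confined to
a very small set. For every log-concave probability measure $\mu$ on $U$
and every $0<\eta\le1$ there is a convex function $g$ with
$f\le g\le f+(\kappa(n,B)+\eta)\e$ such that, for all $u\ge0$,
$$
g-f\le\Big(\log_B\frac{1+\log n+u}{\eta}+C\Big)\e
$$
outside a set of measure $e^{-u}$, where $C$ is an absolute constant.
For every $\mu$ and every $1\le p\le\infty$ we also find the best
constant for approximation from above in $L^p(\mu)$, to within an
absolute additive constant. For fixed finite $p$ it is
$\log_B\log n+O(1)$.
\end{abstract}

\maketitle

\section{Introduction}

We begin with notation. Let $n\ge1$ and $B\ge2$ be integers. We write
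$\Delta_n$ for the simplex of probability vectors $(x(0),\dots,x(n))$,
$\log$ for the natural logarithm, and
$$
L=1+\log n.
$$
A real-valued function $f$ on a convex set $U\subseteq\R^n$ is
\emph{$\e$-convex with respect to $\Delta_{B-1}$} if
$$
f\Big(\sum_{i=1}^Bt_ix_i\Big)\le\sum_{i=1}^Bt_if(x_i)+\e
\qquad(x_i\in U,\ (t_1,\dots,t_B)\in\Delta_{B-1}).
$$
When $\e=1$ we call $f$ \emph{approximately convex with respect to
$\Delta_{B-1}$}. A \emph{log-concave measure} is a probability measure on
$\R^n$ with a log-concave density; normalized volume on a convex body is
the main example. Since $f$ need not be measurable, measures and
integrals involving $f$ are understood as outer ones.

Hyers and Ulam \cite{HU} proved, for $B=2$, that such a function is
uniformly close to a convex one. Dilworth, Howard and Roberts
\cite[Theorem~2]{DHR} proved that there is a convex $g$ with
$f\le g\le f+\kappa(n,B)\e$, where
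\begin{equation}\label{eq:kappa}
\kappa(n,B)=\ell+\frac{\lceil B(n+1-B^\ell)/(B-1)\rceil}{n+1},
\qquad \ell=\lfloor\log_Bn\rfloor,
\end{equation}
and that this constant is the best possible. (They state the result for
the minorant $g-\kappa(n,B)\e$.) Thus the \emph{largest} value of $g-f$
cannot be brought below about $\e\log_Bn$. We shall see that, for a
suitable $g$, its \emph{typical} value is at most about
$\e\log_B\log n$.

In Section~2 we replace $f$ by a continuous function whose failure to be
convex is controlled by entropy, and we construct a convex majorant of
this function by solving a finite-dimensional minimization problem. The
solution splits a given log-concave measure into log-concave pieces. On
each piece the error is governed by the asymmetry of a convex set.

In Section~3 we prove the main result, Theorem~\ref{th:main}. Given a
log-concave measure $\mu$ with $\mu(U)=1$ and a number $0<\eta\le1$, it
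provides one convex function $g$ which satisfies both
$f\le g\le f+(\kappa(n,B)+\eta)\e$ and
$$
\mu\Big\{g-f>\Big(\log_B\frac{L+u}{\eta}+C\Big)\e\Big\}\le e^{-u}
\qquad(u\ge0).
$$
The first property gives back the bound of \cite{DHR} as $\eta\to0$. The
second replaces $\log_Bn$ by $\log_B\log n$ outside a set of measure
$1/n$. We then show, in Theorem~\ref{th:best}, that the best constant for
approximation from above in $L^p(\mu)$ is
$$
\log_B\min\Big\{n,\ L+\frac{p}{\log(p+1)}\Big\}+O(1)
$$
for every $\mu$, the $O(1)$ being bounded by an absolute constant.

The earlier quantitative results known to us all concern the uniform
norm. Cholewa \cite{C} gave a constant of order $\log n$, Casini and
Papini \cite{CP} showed that no bound independent of $n$ exists, and
Laczkovich \cite{La} showed that the order $\log n$ is needed on every
convex set with interior. See \cite{DHR1,DHR3} for other sets of weights
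$(t_i)$ and \cite{BrK} for approximation by affine functions. Besides
\cite{DHR}, our proof depends on one deep result, the comparison of
log-concave and Gaussian vectors due to Eldan and Lehec \cite{EL} and
Bizeul and Klartag \cite{BK}. The idea of splitting a measure into
log-concave pieces with prescribed barycenters, by minimizing over
exponential weights, is taken from the solution of Talagrand's convexity
problem by Hua, Song and Tudose \cite{HST}.

\section{Convex Majorants of Entropy-Convex Functions}

We shall need two facts from \cite{DHR}. Let $f$ be approximately convex
with respect to $\Delta_{B-1}$, let $(t_0,\dots,t_k)\in\Delta_k$, and let
$m(0),\dots,m(k)$ be nonnegative integers. Then
\begin{equation}\label{eq:kraft}
f\Big(\sum_{j=0}^kt_jx_j\Big)\le\sum_{j=0}^kt_j\big(f(x_j)+m(j)\big)
\qquad\text{if}\quad\sum_{j=0}^kB^{-m(j)}\le1.
\end{equation}
This is \cite[Theorem~1]{DHR}, applied to
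$t\mapsto f(\sum t_jx_j)-\sum t_jf(x_j)$. Secondly, by the proof of
\cite[Proposition~4]{DHR}, there are
$m(0),\dots,m(n)\in\{\ell,\ell+1\}$ with
\begin{equation}\label{eq:code}
\sum_{j=0}^nB^{-m(j)}\le1,\qquad
\frac1{n+1}\sum_{j=0}^nm(j)=\kappa(n,B).
\end{equation}
In particular $\kappa(n,B)\le\log_Bn+1$.

Put $H(t)=-\sum t_j\log t_j$ for a probability vector $t$, and
$h(s)=H(s,1-s)$. We call a function $\varphi$ on a convex set
\emph{entropy-convex} if
$$
\varphi(sx+(1-s)y)\le s\varphi(x)+(1-s)\varphi(y)+h(s)\qquad(0\le s\le1)
$$
for all $x$ and $y$ in its domain.

\begin{proposition}\label{prop:reg}
Let $f\cn U\to\R$ be approximately convex with respect to $\Delta_{B-1}$.
There is an entropy-convex $\varphi\cn U\to\R$, continuous on the
interior of $U$, such that
\begin{equation}\label{eq:reg}
\frac{\varphi}{\log B}\le f\le\frac{\varphi}{\log B}+1.
\end{equation}
\end{proposition}

\begin{proof}
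Define
$$
\varphi(x)=\inf\Big\{(\log B)\sum t_jf(x_j)+H(t)\Big\},
$$
the infimum being over all finite convex combinations $x=\sum t_jx_j$
with $x_j\in U$ and $t_j>0$. The trivial combination gives the left half
of \eqref{eq:reg}. The right half follows from \eqref{eq:kraft} with
$m(j)=\lceil\log_B(1/t_j)\rceil$, the rounding used in
\cite[Proposition~2]{DHR}. Concatenating combinations for $x$ and $y$,
and using
$$
H(st,(1-s)t')=sH(t)+(1-s)H(t')+h(s),
$$
we see that $\varphi$ is entropy-convex.

By its definition $\varphi$ is bounded above on every simplex in $U$. So
if $x$ is an interior point, there are $d>0$ and $M$ such that
$\varphi(x+v)\le M$ for $|v|\le d$. For such $v$ and $0<s<1$, entropy
convexity gives
$$
(1+s)\varphi(x)-sM-(1+s)h\Big(\frac s{1+s}\Big)
\le\varphi(x+sv)\le(1-s)\varphi(x)+sM+h(s).
$$
Both bounds tend to $\varphi(x)$ as $s\to0$.
\end{proof}

A \emph{gauge} is a finite, nonnegative, convex, positively homogeneous
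function; it need not be even. If $K$ is a closed convex set with $0$ in
its interior, then $\|y\|_K=\inf\{\lambda>0:y\in\lambda K\}$ is a gauge.
A random vector is \emph{isotropic} if it has mean zero and identity
covariance. We use the following result as stated in
\cite[Theorem~1.2]{Bi}.

\begin{theoremA}
There is an absolute constant $C_0\ge1$ such that, for every $d\ge2$,
every isotropic log-concave random vector $X$ in $\R^d$ and every gauge
$\|\cdot\|$ on $\R^d$,
$$
\frac{\Ex\|\Gamma\|}{C_0\sqrt{\log d}}\le\Ex\|X\|\le
C_0\sqrt{\log d}\;\Ex\|\Gamma\|,
$$
where $\Gamma$ is a standard Gaussian vector in $\R^d$.
\end{theoremA}

The right inequality was proved in \cite{EL} and the left in \cite{BK},
each with an additional third-moment parameter. That parameter is now
known to be bounded; see \cite{Le} and the appendix of \cite{Bi}, which
build on \cite{ChK}. Its boundedness also follows from the solution of
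the Kannan-Lov\'asz-Simonovits conjecture (see \cite{BKL}). Applying
Theorem~A to $-X$ and to $X$ gives
\begin{equation}\label{eq:reflect}
\Ex\|-X\|\le C_0^2(\log d)\,\Ex\|X\|.
\end{equation}
By passing to product measures we turn this into an exponential estimate.
Put $c_0=1/(20C_0^2)$.

\begin{lemma}\label{lem:asym}
For each $T\ge1$ there is $\delta_0=\delta_0(n,T)>0$ with the following
property. If $X$ is a log-concave random vector in $\R^n$ with mean zero,
and $K$ is a closed convex set with $\Prob(X\notin K)\le\delta_0$, then
$0$ is an interior point of $K$ and
$$
\Ex\exp\big(c_0\min\{\|-X\|_K,T\}\big)\le3\sqrt n.
$$
\end{lemma}

\begin{proof}
Let $N_0=\lceil e^{2c_0T}\rceil$ and $\delta_0=1/(10nN_0^2)$. After a
linear change of variables we may assume that $X$ is isotropic. For a
unit vector $\theta$, the variable $\theta\cdot X$ is nonnegative with
probability at least $1/e$ and has density at most $1$
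\cite[Lemmas~5.4 and~5.5]{LV}. Hence
$\Prob(\theta\cdot X>1/4)\ge1/e-1/4>\delta_0$. By the separation theorem
$K$ contains the ball of radius $1/4$ about $0$, so that
$\|y\|_K\le4|y|$.

Let $2\le N\le N_0$, and let $X_1,\dots,X_N$ be independent copies of
$X$. By the Cauchy-Schwarz inequality,
$$
\Ex\max_i\|X_i\|_K\le1+4N\,\Ex\big(|X|1_{\{X\notin K\}}\big)
\le1+4N\sqrt{n\delta_0}\le5.
$$
The vector $(X_1,\dots,X_N)$ is isotropic and log-concave in $\R^{nN}$,
and $\max_i\|y_i\|_K$ is a gauge on that space. So \eqref{eq:reflect}
gives
$$
\Ex\max_i\|-X_i\|_K\le5C_0^2\log(nN).
$$
Let $q$ be the probability that $\|-X\|_K>10C_0^2\log(nN)$. Markov's
inequality yields $(1-q)^N\ge1/2$, whence $q\le1/N$.

Now put $V=\exp(c_0\min\{\|-X\|_K,T\})$. We have shown that
$\Prob(V>\sqrt{nN})\le1/N$ for $2\le N\le N_0$. This is trivial for
$N=1$, and it holds for $N>N_0$ because $V\le\sqrt{N_0}$. Therefore
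$$
\frac{\Ex V}{\sqrt n}\le1+\sum_{N=1}^\infty\frac{\sqrt{N+1}-\sqrt N}{N}
\le1+\frac12\sum_{N=1}^\infty N^{-3/2}<3.\qedhere
$$
\end{proof}

We come to the construction of the majorant. Put $c_1=c_0e^{-4}$.

\begin{theorem}\label{th:core}
Let $\mu$ be a log-concave measure, let $\Omega$ be the interior of its
support, and let $\varphi\cn\Omega\to\R$ be continuous and
entropy-convex. For every $R>0$ there are a compact convex set
$Q\subset\Omega$ and a convex function $\gamma\cn\R^n\to\R$ such that
$\gamma\ge\varphi$ on $Q$ and
\begin{equation}\label{eq:core}
\int\exp(c_1e^{r})\,d\mu\le27\sqrt n,
\end{equation}
where $r=\min\{\gamma-\varphi,R\}$ on $Q$ and $r=R$ off $Q$.
\end{theorem}

\begin{proof}
Put $T=e^R$ and $\sigma=1/(2T)$. Define $\Psi\cn\R\to\R$ by $\Psi(0)=0$
and
$$
\Psi'(t)=\exp\big(c_0e^{-3}e^{\min\{t,R\}}\big).
$$
Then $\Psi'$ is continuous and $1\le\Psi'\le W:=\Psi'(R)$. Fix
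$0<\delta<1$ so small that
\begin{equation}\label{eq:delta}
W^2\sqrt\delta\le1,\qquad
\frac{\log(2W)}{\log(1/\sqrt\delta)}\le\delta_0(n,T).
\end{equation}
Choose a convex body $P\subset\Omega$ with $\mu(P)\ge1-\delta$, and let
$\bar\mu$ be the normalized restriction of $\mu$ to $P$. Choose a compact
convex set $Q$ in the interior of $P$ with $\bar\mu(Q)\ge1-\delta$.

\smallskip
\emph{Step 1: the minimization.} Suppose that $x_1,\dots,x_N\in Q$ and
that $0<\tau\le1/\log(N+1)$. For $v=(v_1,\dots,v_N)\in(\R^n)^N$ put
$$
A_0(y)=\min_P\varphi,\qquad
A_j(y)=\varphi(x_j)+v_j\cdot(y-x_j)\quad(1\le j\le N),
$$
$$
G_v=\tau\log\sum_{j=0}^Ne^{A_j/\tau},\qquad
I(v)=\int\Psi(G_v-\varphi)\,d\bar\mu.
$$
The function $G_v$ is convex, and $\max_jA_j\le G_v\le\max_jA_j+1$. Let
$\omega=\max_P\varphi-\min_P\varphi$. Then $I(0)\le W(\omega+1)$. On the
other hand $G_v-\varphi\ge-\omega$ on $P$, so for $y\in P$ and $j\ge1$,
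$$
\Psi(G_v(y)-\varphi(y))\ge(G_v(y)-\varphi(y))_+-W\omega
\ge(v_j\cdot(y-x_j))_+-(W+1)\omega.
$$
Since $Q$ is a compact subset of the interior of $P$,
$$
b:=\min_{x\in Q,\ |\theta|=1}\int(\theta\cdot(y-x))_+\,d\bar\mu(y)>0.
$$
Thus $I(v)\ge b\max_j|v_j|-(W+1)\omega$. It follows that $I$ attains its
minimum, and that every minimizer satisfies
$$
\max_j|v_j|\le\Lambda:=\big(W(\omega+1)+(W+1)\omega\big)/b.
$$
The number $\Lambda$ does not depend on the points $x_j$ or on $\tau$.

Now fix the points $x_j$ so that each $z\in Q$ satisfies
$$
\Lambda|z-x_j|+|\varphi(z)-\varphi(x_j)|\le\sigma
$$
for some $j$. Then fix $\tau\le1/\log(N+1)$ so that
$(N+1)e^{-\sigma/\tau}\le\delta$. Let $v$ be a minimizer of $I$, and
write $G=G_v$. As $G\ge A_j$ for all $j$, the choice of the points gives
\begin{equation}\label{eq:major}
G\ge\varphi-\sigma\quad\text{on }Q.
\end{equation}

\smallskip
\emph{Step 2: the pieces.} The functions $\pi_j=e^{(A_j-G)/\tau}$,
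$0\le j\le N$, are positive and log-concave, and their sum is $1$. Put
$$
w=\Psi'(G-\varphi),\qquad q_j=\int\pi_j\,d\bar\mu,\qquad
d\mu_j=\frac{\pi_j}{q_j}\,d\bar\mu,\qquad Z_j=\int w\,d\mu_j.
$$
Each $\mu_j$ is a log-concave measure with support $P$. Moreover
$\bar\mu=\sum q_j\mu_j$ and $1\le Z_j\le W$. The gradient of $G_v(y)$
with respect to $v_j$ is $\pi_j(y)(y-x_j)$, so the minimality of $v$
gives
\begin{equation}\label{eq:bary}
\int(y-x_j)\,w(y)\,d\mu_j(y)=0\qquad(1\le j\le N).
\end{equation}

Let $K_j=\{y\in Q:G(y)-A_j(y)\le\sigma\}$, a compact convex set. Since
$\pi_j\le e^{-\sigma/\tau}$ on $Q\setminus K_j$,
$$
\sum_{j=0}^Nq_j\,\mu_j(K_j^c)\le\bar\mu(Q^c)+(N+1)e^{-\sigma/\tau}
\le2\delta.
$$
Call $j$ \emph{good} if $\mu_j(K_j^c)\le\sqrt\delta$. The sum of $q_j$
over the other indices is at most $2\sqrt\delta$. We claim that
\begin{equation}\label{eq:claim}
Z_j\le3e^2\sqrt n\qquad\text{for every good }j.
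\end{equation}
On $K_0$ we have $G-\varphi\le\sigma$ and so $w\le e$. Hence
$Z_0\le e+W\sqrt\delta\le e+1$ if $0$ is good. For the next two steps fix
a good $j\ge1$, and translate so that $x_j=0$.

\smallskip
\emph{Step 3: centering a piece.} By \eqref{eq:bary}, the probability
measure $d\nu=w\,d\mu_j/Z_j$ has mean zero, but it need not be
log-concave. We therefore introduce a second measure. As $0$ is interior
to $P$, the function $\theta\mapsto\int e^{\theta\cdot y}d\mu_j(y)$ tends
to infinity with $|\theta|$. Let it attain its minimum value $D$ at
$\theta$. Then
$$
d\rho(y)=D^{-1}e^{\theta\cdot y}\,d\mu_j(y)
$$
is a log-concave measure with mean zero. Clearly $D\le1$, while Jensen's
inequality gives
$$
D\ge\frac{Z_j}{W}\int e^{\theta\cdot y}\,d\nu(y)\ge\frac1W.
$$
Let $\zeta=\log(1/\sqrt\delta)\,1_{K_j^c}$. Using Jensen's inequality
again, this time for $\rho$,
$$
2\ge\int e^\zeta\,d\mu_j=D\int e^{\zeta(y)-\theta\cdot y}\,d\rho(y)
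\ge\frac1W\exp\big(\rho(K_j^c)\log(1/\sqrt\delta)\big).
$$
By \eqref{eq:delta}, $\rho(K_j^c)\le\delta_0(n,T)$. So
Lemma~\ref{lem:asym} shows that $0$ is interior to $K_j$ and that
\begin{equation}\label{eq:rho}
\int e^{c_0\beta}\,d\rho\le3\sqrt n,\qquad\text{where}\quad
\beta(y)=\min\{\|-y\|_{K_j},T\}.
\end{equation}

\smallskip
\emph{Step 4: the error on a piece.} Let $y\in K_j$, $y\ne0$. Put
$$
\lambda=\|-y\|_{K_j}>0,\qquad z=-y/\lambda\in K_j,\qquad
s=1/(1+\lambda),
$$
so that $0=sy+(1-s)z$. By \eqref{eq:major},
$\varphi(z)\le G(z)+\sigma\le A_j(z)+2\sigma$. Since
$A_j(0)=\varphi(0)$, entropy convexity gives
$$
sA_j(y)+(1-s)A_j(z)=\varphi(0)
\le s\varphi(y)+(1-s)(A_j(z)+2\sigma)+h(s).
$$
Now $h(s)/s=\log(1+\lambda)+\lambda\log(1+1/\lambda)\le\log(1+\lambda)+1$
and $G(y)\le A_j(y)+\sigma$. Hence
$$
G(y)-\varphi(y)\le\sigma+2\sigma\lambda+1+\log(1+\lambda),
$$
which is also true for $y=0$ with $\lambda=0$. If $\lambda\le T$, the
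right side is at most $3+\log(1+\beta(y))$. If $\lambda>T$, then
$R=\log\beta(y)$. In both cases the definition of $\Psi'$ yields
$$
\log w(y)\le c_0(1+\beta(y))\qquad(y\in K_j).
$$
Off $K_j$ we have $\log w\le\log W$, and $\nu(K_j^c)\le W\sqrt\delta$.
Thus, by \eqref{eq:delta},
$$
\int(\log w-c_0\beta)\,d\nu\le c_0+W\sqrt\delta\log W\le2.
$$
Combining this with \eqref{eq:rho}, the bound $D\le1$, and Jensen's
inequality for $\nu$, we obtain
$$
3\sqrt n\ge\int e^{c_0\beta(y)+\theta\cdot y}\,d\mu_j(y)
=Z_j\int e^{c_0\beta(y)-\log w(y)+\theta\cdot y}\,d\nu(y)\ge Z_je^{-2}.
$$
This proves \eqref{eq:claim}.

\smallskip
\emph{Step 5: conclusion.} Summing over the pieces,
$$
\int w\,d\bar\mu=\sum_{j=0}^Nq_jZ_j\le3e^2\sqrt n+2W\sqrt\delta
\le25\sqrt n.
$$
Let $\gamma=G+\sigma$. Then $\gamma\ge\varphi$ on $Q$ by
\eqref{eq:major}. On $Q$ we have $r\le\min\{G-\varphi,R\}+1$, and so
$\exp(c_1e^r)\le w$. Off $Q$ we have $\exp(c_1e^r)\le W$, and
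$\mu(Q^c)\le2\delta\le2/W$. This gives \eqref{eq:core}.
\end{proof}

\section{Best Constants for Stability in Measure and in Mean}

The minimum of two convex majorants of $f$ is usually not convex. The
next lemma shows that a majorant defined on part of $U$ can nevertheless
be combined with the one from \cite{DHR}, at an arbitrarily small cost in
the uniform constant. We abbreviate $\kappa(n,B)$ to $\kappa$.

\begin{lemma}\label{lem:merge}
Let $f\cn U\to\R$ be approximately convex with respect to $\Delta_{B-1}$,
and let $0<\eta\le1$. Let $Q\subseteq U$ be convex, and let
$g_1\cn Q\to\R$ be convex with $g_1\ge f$ on $Q$. Then there is a convex
$g\cn U\to\R$ such that
$$
f\le g\le f+\kappa+\eta\ \text{ on }U,\qquad
g\le g_1+\log_B(1/\eta)+3\ \text{ on }Q.
$$
\end{lemma}

\begin{proof}
Let $k=\lceil\log_B(2B/\eta)\rceil$, so that $k\le\log_B(1/\eta)+3$. From
the integers in \eqref{eq:code} delete a largest one, and add $1$ to
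$\lfloor\eta n\rfloor$ of the others. Call the resulting integers
$m'(1),\dots,m'(n)$. These changes lower $\sum B^{-m(j)}$ by at least
$$
\frac{1+\lfloor\eta n\rfloor}{2B^{\ell+1}}\ge\frac{\eta}{2B}\ge B^{-k},
$$
because $B^\ell\le n$. Therefore
\begin{equation}\label{eq:code2}
B^{-k}+\sum_{j=1}^nB^{-m'(j)}\le1,\qquad
\frac1n\sum_{j=1}^nm'(j)\le\kappa+\eta.
\end{equation}

Set $g_1=+\infty$ off $Q$, and let $g$ be the convex envelope of
$$
\Phi=\min\{f+\kappa+\eta,\ g_1+k\}.
$$
Since $g\le\Phi$, we only have to prove that $g\ge f$. By
Carath\'eodory's Theorem \cite[Corollary~17.1.5]{R}, it suffices to show
that $f(x)\le\sum t_j\Phi(x_j)$ whenever $x=\sum_{j=0}^nt_jx_j$ with
$t\in\Delta_n$ and $x_j\in U$.

Suppose first that $\Phi(x_j)=f(x_j)+\kappa+\eta$ for each $j$ with
$t_j>0$. Some cyclic rearrangement of the integers in \eqref{eq:code}
satisfies $\sum t_jm(j)\le\kappa$, and \eqref{eq:kraft} gives the result.

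Otherwise, replace the points of positive weight at which $\Phi=g_1+k$ by
their weighted average, which lies in $Q$. Relabel, and add points of
weight zero if necessary. As $g_1$ is convex, it is then enough to prove
$$
f(x)\le t_0(g_1(x_0)+k)+\sum_{j=1}^nt_j(f(x_j)+\kappa+\eta)
$$
when $x_0\in Q$. By \eqref{eq:code2}, some cyclic rearrangement of $m'$
satisfies $\sum_{j=1}^nt_jm'(j)\le(1-t_0)(\kappa+\eta)$. Apply
\eqref{eq:kraft} with the integers $k,m'(1),\dots,m'(n)$, and use
$f(x_0)\le g_1(x_0)$.
\end{proof}

\begin{theorem}\label{th:main}
There is an absolute constant $C$ with the following property. Let
$U\subseteq\R^n$ be convex, let $\mu$ be a log-concave measure with
$\mu(U)=1$, and let $f\cn U\to\R$ be $\e$-convex with respect to
$\Delta_{B-1}$. For every $0<\eta\le1$ there is a convex function
$g\cn U\to\R$ such that
\begin{equation}\label{eq:unif}
f(x)\le g(x)\le f(x)+(\kappa(n,B)+\eta)\e\qquad(x\in U)
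\end{equation}
and
\begin{equation}\label{eq:tail}
\mu\Big\{g-f>\Big(\log_B\frac{L+u}{\eta}+C\Big)\e\Big\}\le e^{-u}
\qquad(u\ge0).
\end{equation}
\end{theorem}

\begin{proof}
We may take $\e=1$. The interior $\Omega$ of the support of $\mu$ lies in
the interior of $U$. Let $\varphi$ be given by
Proposition~\ref{prop:reg}, and let $Q$, $\gamma$ and $r$ be given by
Theorem~\ref{th:core} with $R=(\kappa+1)\log B$. By \eqref{eq:reg}, the
convex function $g_1=1+\gamma/\log B$ majorizes $f$ on $Q$.
Lemma~\ref{lem:merge} supplies a convex $g$ satisfying \eqref{eq:unif}.
In particular $g-f\le R/\log B$ on $U$. On $Q$, the lemma and
\eqref{eq:reg} also give
$$
g-f\le\frac{\gamma-\varphi}{\log B}+\log_B\frac1\eta+4.
$$
Hence, throughout $U$,
\begin{equation}\label{eq:borel}
g-f\le\frac{r}{\log B}+\log_B\frac1\eta+4.
\end{equation}
Since $\log(27\sqrt n)\le4L$, Markov's inequality and \eqref{eq:core}
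show that $c_1e^r\le4(L+u)$ outside a set of measure at most $e^{-u}$.
Thus \eqref{eq:tail} holds with $C=4+\log_2(4/c_1)$.
\end{proof}

We turn to the sharpness of this estimate. For $1\le p<\infty$ put
$$
M_p=\min\Big\{n,\ L+\frac p{\log(p+1)}\Big\},
$$
and put $M_\infty=n$. In the uniform norm the entropy function is nearly
extremal \cite[Proposition~2]{DHR}. Here its place is taken by
$$
\psi(x)=-\log_B\Big((n+1)\max_jx(j)\Big)\qquad(x\in\Delta_n).
$$
In the next proposition $\|\cdot\|_p$ is the $L^p$ norm for the uniform
probability measure on $\Delta_n$.

\begin{proposition}\label{prop:simplex}
The function $\psi$ is Lipschitz and approximately convex with respect to
$\Delta_{B-1}$. Every convex $g\cn\Delta_n\to\R$ with $g\ge\psi$
satisfies
$$
\|g-\psi\|_p\ge\|\psi\|_p\ge\log_BM_p-5\qquad(1\le p\le\infty).
$$
\end{proposition}

\begin{proof}
The function is Lipschitz because $\max_jx(j)\ge1/(n+1)$. If
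$x=\sum_{i=1}^Bt_ix_i$, then $x\ge t_ix_i$ coordinatewise, and so
$\psi(x)\le\psi(x_i)+\log_B(1/t_i)$ whenever $t_i>0$. Multiply by $t_i$
and add. Since $H(t)\le\log B$, this proves approximate convexity.

Let $\bar g(x)$ be the average of $g$ over the $n+1$ cyclic shifts of
$x$. These shifts have the barycenter $\bar x$ of $\Delta_n$ as their
average, so $\bar g(x)\ge g(\bar x)\ge\psi(\bar x)=0$. Both $\psi$ and
the measure are invariant under the shifts, and $\psi\le0$. Hence
$\|g-\psi\|_p\ge\|\bar g-\psi\|_p\ge\|\psi\|_p$.

It remains to estimate $\|\log Y\|_p$, where $Y=(n+1)\max_jX(j)\ge1$ and
$X$ is uniform on $\Delta_n$. Write $X(j)=\xi_j/\sum_i\xi_i$ with
independent standard exponential variables $\xi_0,\dots,\xi_n$. By
Jensen's inequality $\Ex\log Y\ge\Ex\log\max_j\xi_j$. This maximum has
the same distribution as $\sum_j\xi_j/(j+1)$. Since
$\sum_j1/(j+1)\ge L/2$ and $\Ex\log\xi_0>-1$, the concavity of the
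logarithm gives
\begin{equation}\label{eq:low1}
\|\log Y\|_p\ge\Ex\log Y\ge\log(L/2)-1\ge\log L-2.
\end{equation}
Next, for $0\le t\le(n+1)/2$,
\begin{equation}\label{eq:low2}
\Prob(Y\ge t)\ge\Prob\Big(X(0)\ge\frac t{n+1}\Big)
=\Big(1-\frac t{n+1}\Big)^n\ge e^{-2t}.
\end{equation}
Suppose that $p<\infty$, and take $t=\frac12\min\{n,p/\log(p+1)\}$. If
$t\ge1$, then $2t\log t\le p$, and so
$$
\|\log Y\|_p\ge e^{-2t/p}\log t\ge\log t-1.
$$
The bound $\|\log Y\|_p\ge\log t-1$ is trivial if $t<1$. As
$M_p\le2\max\{L,2t\}$, it combines with \eqref{eq:low1} to give
$\|\log Y\|_p\ge\log M_p-3$. This also holds for $p=\infty$, since
$\|\log Y\|_\infty=\log(n+1)$. Now divide by $\log B$.
\end{proof}

Let $\mu$ be log-concave with $\mu(U)=1$. Define $\kappa_p(U,\mu,B)$ to
be the infimum of the numbers $c$ for which every $f\cn U\to\R$ that is
$\e$-convex with respect to $\Delta_{B-1}$ has a convex majorant $g$ with
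$\|g-f\|_{L^p(\mu)}\le c\e$.

\begin{theorem}\label{th:best}
There is an absolute constant $C'$ such that
$$
\log_BM_p-5\le\kappa_p(U,\mu,B)\le\log_BM_p+C'
$$
for all $n$, $B$, $U$, $\mu$ and $1\le p\le\infty$. The function $g$ of
Theorem~\ref{th:main} with $\eta=1$ achieves the upper bound for all $p$
at once.
\end{theorem}

\begin{proof}
Let $\e=1$, and take $g$ as in the statement. By \eqref{eq:unif},
$g-f\le\log_Bn+2$. This settles the upper bound when $M_p=n$. Suppose
then that $p<\infty$ and $M:=M_p=L+p/\log(p+1)$. The proof of
Theorem~\ref{th:main} shows that the Borel function on the right of
\eqref{eq:borel} is stochastically dominated by $\log_B(L+\xi)+C$, where
$\xi$ is a standard exponential variable. So it suffices to prove that
\begin{equation}\label{eq:moment}
\|\log(L+\xi)\|_p\le\log M+3.
\end{equation}
Put $a=1+\log M$ and $q=\max\{1,p/a\}$. Since $\log(p+1)\le\sqrt p$, we
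have $M\ge\sqrt p$. Hence $a\ge\frac12\log(p+1)$ and $q\le2M$. Now
$$
0\le\log(L+\xi)\le a+\log(1+\xi/M)\le a(1+\xi/M)^{1/a},
$$
and $\|\xi\|_q\le q$. Therefore
$$
\|\log(L+\xi)\|_p\le a\,\|1+\xi/M\|_q^{1/a}\le a\,3^{1/a}\le a+2,
$$
which is \eqref{eq:moment}.

For the lower bound we fill most of $U$ with small copies of $\psi$. Fix
$0<\theta<1$. The hyperplanes
$$
x(i)\in t\mathbb Z,\qquad x(i)-x(k)\in t\mathbb Z\quad(i\ne k)
$$
cut $\R^n$ into simplices of diameter $t\sqrt n$. The density of $\mu$ is
positive and continuous on the interior $\Omega$ of its support. So for
small $t$ we can select finitely many of these simplices,
$S_1',\dots,S_N'\subset\Omega$, whose total measure exceeds $\theta$ and
on each of which the minimum of the density is at least $\theta$ times
its maximum. Shrink each $S_i'$ to a closed simplex $S_i$ in its
interior, keeping $\sum\mu(S_i)>\theta$.

Let $\mathcal H$ be the set of hyperplanes spanned by the facets of the
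$S_i'$. No member of $\mathcal H$ meets the interior of any $S_i'$, so
$\sum_{\Pi\in\mathcal H}\dist(x,\Pi)$ agrees on $S_i'$ with an affine
function $A_i$. Any two of the simplices are separated by a member of
$\mathcal H$. Hence $A_i>A_j$ on $S_i$ for $j\ne i$.

Transfer $\psi$ to $S_i$ by an affine bijection, obtaining a function
$\tilde\psi_i$ with Lipschitz constant $\Lambda_i$, say. Then
$$
\psi_i(x)=\min_{y\in S_i}\big(\tilde\psi_i(y)+\Lambda_i|x-y|\big)
\qquad(x\in\R^n)
$$
is a continuous extension of $\tilde\psi_i$. Taking convex combinations
of minimizers shows that $\psi_i$ is approximately convex with respect to
$\Delta_{B-1}$. The same is therefore true of
$$
f=\max_{1\le i\le N}(\lambda A_i+\psi_i).
$$
Choose $\lambda$ so large that $f=\lambda A_i+\psi_i$ on $S_i$ for each
$i$. If $g$ is a convex majorant of $f$ on $U$, then $g-\lambda A_i$ is a
convex majorant of $\psi_i$ on $S_i$. For $p<\infty$,
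Proposition~\ref{prop:simplex} gives
$$
\int(g-f)^p\,d\mu\ge\sum_{i=1}^N\theta\,\mu(S_i)\|\psi\|_p^p
\ge\theta^2\|\psi\|_p^p.
$$
For $p=\infty$ it gives $\|g-f\|_{L^\infty(\mu)}\ge\|\psi\|_\infty$
directly. Letting $\theta\to1$, we conclude that
$\kappa_p(U,\mu,B)\ge\|\psi\|_p\ge\log_BM_p-5$.
\end{proof}

The case $B=2$, with normalized volume as the measure, is the setting of
Hyers and Ulam. Take $\eta=1$ and $u=L$ in Theorem~\ref{th:main}, and
$p=1$ in Theorem~\ref{th:best}, noting that $L\le M_1\le3L$.

\begin{corollary}
There is an absolute constant $C''$ with the following property. Let
$U\subset\R^n$ be a convex body of volume $1$, and let $f\cn U\to\R$ be
$\e$-convex. Then there is a convex function $g$ with
$f\le g\le f+(\kappa(n,2)+1)\e$ on $U$ such that
$$
g-f\le\big(\log_2(1+\log n)+C''\big)\e
$$
outside a set of volume at most $1/n$, and
$$
\int_U(g-f)\,dx\le\big(\log_2(1+\log n)+C''\big)\e.
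$$
For every $U$, the last bound is the best possible for convex majorants,
apart from the value of $C''$.
\end{corollary}

\begin{remarks}
1. The rate of decay in \eqref{eq:tail} is also sharp. Let $g\ge\psi$ be
convex on $\Delta_n$. Every point has a cyclic shift at which $g\ge0$.
So, by \eqref{eq:low2}, the set where $g-\psi\ge\log_B(u/4)$ has measure
at least $e^{-u/2}/(n+1)$ for $0<u\le2(n+1)$. This is at least $e^{-u}$
once $u\ge2\log(n+1)$.

2. Some loss $\eta>0$ in \eqref{eq:unif} is necessary. Let $f$ be the
extremal function $E$ of \cite{DHR} on $\Delta_n$. It vanishes at the
vertices and attains its maximum $\kappa$ at the barycenter. The only
convex $g$ with $E\le g\le E+\kappa$ is therefore the constant $\kappa$.
But $E(x)\le1+(1-x(0))\kappa$ by approximate convexity. If $\mu$ is
uniform on the part of $\Delta_n$ where $x(0)\ge1-1/\kappa$, then
$g-E\ge\kappa-2$ almost everywhere.

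3. In the uniform norm, majorants and minorants differ only by an
additive constant. In the mean they behave quite differently. The
function $H/\log B$ is approximately convex with respect to
$\Delta_{B-1}$ \cite[Proposition~2]{DHR}, and its convex minorants on
$\Delta_n$ are nonpositive. Its mean value is
$(\frac12+\dots+\frac1{n+1})/\log B\ge\log_Bn-2$. So Theorem~\ref{th:main}
has no analogue for minorants, such as the convex envelope used in
\cite{DHR}.

4. The upper bound in Theorem~\ref{th:best} applies equally when the
convex function is not required to lie above $f$, but the lower bound
uses this requirement. We do not know whether the unrestricted $L^1$
constant is bounded independently of $n$.
\end{remarks}

\end{document}
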